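\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\nnz}{\mathrm{nnz}}
\newcommand{\poly}{\mathrm{poly}}

\title{Subspace Embedding with Orlicz Norm by Leaving One Coordinate Out}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Andoni, Lin, Sheng, Zhong and Zhong (2018) gave an oblivious embedding $S$ of a subquadratic Orlicz norm $\|\cdot\|_G$ into $\ell_2$. For any $A\in\R^{n\times d}$ it satisfies, with constant probability,
$\Omega(1/(d\log n))\|Ax\|_G\le\|SAx\|_2\le O(d^2\log n)\|Ax\|_G$ for all $x$, and it yields an $O(d\log^2 n)$-approximation for Orlicz norm regression. We give a short proof of both results, for the same matrix $S$. The contraction bound comes from one expectation computed by leaving out a coordinate, with no net. The dilation bound comes from a single vector that dominates the unit ball of the subspace. The proof needs no smoothness of $G$, and it improves the three factors above to $\Omega(1/d)$, $O(d\sqrt{\log n})$ and $O(d\sqrt{\log n})$.
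\end{abstract}

\section{Introduction}

In linear regression we are given $A\in\R^{n\times d}$ and $b\in\R^n$, and we look for an $x$ that makes the residual $Ax-b$ small. Orlicz norms are a flexible way to measure the residual. A convex function $G$ with $G(0)=0$ defines the norm
\[
\|y\|_G=\inf\Big\{\alpha>0 \;\Big|\; \sum_{i=1}^n G(|y_i|/\alpha)\le 1\Big\}.
\]
This family contains the $\ell_p$ norms, as well as scale-invariant forms of robust losses such as Huber's.

Andoni, Lin, Sheng, Zhong and Zhong~\cite{alszz18} reduced Orlicz norm regression to a small least squares problem, for $G$ of at most quadratic growth. Their sketch is $S=\Pi_2\Pi_1D^{-1}$. Here $D$ is diagonal with independent entries of CDF $1-e^{-G(t)}$, and $\Pi_1,\Pi_2$ are standard $\ell_2$ subspace embeddings. Their main theorem says that $S$ preserves the norm on the column space of $A$ up to a factor $\poly(d,\log n)$. Its application to regression is the second result in the table below.

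\paragraph{Our contributions.}
We reprove both results with a simpler argument, which also gives better bounds. Constants in the table may depend on $G$.
\begin{center}
\begin{tabular}{lccc}
\hline
 & Contraction & Dilation & Regression ratio\\
\hline
\cite[Theorems 16 and 18]{alszz18} & $O(d\log n)$ & $O(d^2\log n)$ & $O(d\log^2 n)$\\
Theorems~\ref{thm:main} and~\ref{thm:regression} below & $O(d)$ & $O(d\sqrt{\log n})$ & $O(d\sqrt{\log n})$\\
\hline
\end{tabular}
\end{center}
The sketch and its size are unchanged, and the assumptions on $G$ are weaker. The only result we quote is the guarantee for $\Pi_1$ and $\Pi_2$, which~\cite{alszz18} also quotes. Everything concerning $D$ is proved in full in Section~\ref{sec:embedding}.

\paragraph{Technical discussion.}
The proof in~\cite{alszz18} bounds $\|D^{-1}y\|_G$ from above and $\|D^{-1}y\|_\infty$ from below, and then uses that the $\ell_2$ norm lies between the two. The upper bound rests on an inequality $G(a)G(b)\le\alpha_G G(ab)$, obtained by a case analysis and a Taylor expansion. The lower bound takes a tail estimate from~\cite{annrw17}, applies it on a fine net, and uses the upper bound to pass from the net to the subspace. We work with $\|D^{-1}y\|_2$ directly, and need neither intermediate statement.

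\emph{Dilation.} The $\ell_2$ norm is monotone in the absolute values of the coordinates. So it is enough to find one vector $w$ that dominates the unit ball of the subspace coordinatewise, and to bound $\|D^{-1}w\|_2$. An Auerbach basis gives such a $w$ with $\|w\|_G\le d$. The bound for one vector is a truncated expectation. Auerbach bases and truncation both appear in~\cite{alszz18}. What changes is that the growth condition now applies directly, and that there is only one vector to control.

\emph{Contraction.} This is the main new step. Suppose $y$ lies in the subspace and $\|D^{-1}y\|_2\le1$. Then $|y_i|$ is at most $D_{ii}$. It is also at most a threshold $r_i$ imposed by the other coordinates, and $r_i$ is independent of $D_{ii}$. For an exponential variable $\xi$, the expectation of $\min(\xi,c)$ equals the probability that $\xi<c$. Hence the expected sum of our bounds on the $G(y_i)$ equals the expected number of $i$ with $D_{ii}<r_i$. Each such $i$ has leverage score above $1/2$ in $D^{-1}A$, so there are at most $2d$ of them. This treats all $y$ at once. The idea of leaving out one row and then using the sum of the leverage scores is due, in the setting of uniform row sampling, to Cohen, Lee, Musco, Musco, Peng and Sidford~\cite{clmmps15}. Appendix~\ref{sec:related} discusses other related work.

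\section{Notations and preliminaries}\label{sec:pre}

We write $[n]=\{1,\dots,n\}$, $\nnz(A)$ for the number of nonzero entries of $A$, and $A^\dagger$ for its pseudoinverse. For a vector $y$, $|y|$ is the vector of absolute values, and inequalities between vectors are coordinatewise. We assume $n\ge2$. Arithmetic operations and random draws have unit cost.

\begin{definition}[Subquadratic function]\label{def:G}
An even convex function $G:\R\to[0,\infty)$ that vanishes only at $0$ is \emph{subquadratic} if there is a constant $C_G\ge1$ such that
\begin{equation}\label{eq:growth}
(s/t)^2\le C_G\,G(s)/G(t)\qquad\text{for all }0<s\le t.
\end{equation}
\end{definition}

Every function with the property $\mathcal P$ of~\cite{alszz18} is subquadratic. That property further requires that $G(1)=1$, that $G$ be linear beyond $1$, and that $G$ be smooth near $0$. We use none of these. Throughout the paper, $G$ is subquadratic.

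Convexity gives $G(\lambda t)\le\lambda G(t)$ for $0\le\lambda\le1$. In particular, $G$ is a continuous increasing bijection of $[0,\infty)$, and we set $G(\infty)=\infty$. Since $\|y\|_G\le1$ if and only if $\sum_iG(y_i)\le1$, the same inequality gives
\begin{align}
\|y\|_G\le\lambda\ &\Longrightarrow\ \textstyle\sum_iG(y_i)\le\lambda &&\text{for }0<\lambda\le1,\label{eq:small}\\
\textstyle\sum_iG(y_i)\le\lambda\ &\Longrightarrow\ \|y\|_G\le\lambda &&\text{for }\lambda\ge1.\label{eq:large}
\end{align}

Let $D=\mathrm{diag}(u_1,\dots,u_n)$, where the $u_i>0$ are independent with CDF $1-e^{-G(t)}$. Then the variables
\[
\xi_i=G(u_i)
\]
are independent standard exponentials.

Let $\Pi_1\in\R^{t_1\times n}$ be a sparse embedding matrix: independently in each column, one uniformly chosen entry is a random sign and the others are $0$. Let $\Pi_2\in\R^{t_2\times t_1}$ have independent $N(0,1/t_2)$ entries. The matrices $D,\Pi_1,\Pi_2$ are independent. The next fact composes the usual guarantees for $\Pi_1$~\cite{cw13,mm13,nn13} and $\Pi_2$~\cite{w14}, each of which preserves squared norms on a fixed subspace to within $1\pm\frac12$ with probability $0.99$.

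\begin{fact}[$\ell_2$ subspace embedding]\label{fact:l2}
There is an absolute constant $c$ with the following property. Let $W\subseteq\R^n$ be a fixed subspace of dimension at most $d$, and let $t_1\ge cd^2$ and $t_2\ge cd$. With probability at least $0.98$, every $z\in W$ satisfies $\frac12\|z\|_2\le\|\Pi_2\Pi_1z\|_2\le\frac32\|z\|_2$.
\end{fact}

\section{Subspace embedding for Orlicz norm}\label{sec:embedding}

In Sections~\ref{sec:dilation} and~\ref{sec:contraction}, fix a subspace $V\subseteq\R^n$ of dimension $d\ge1$ and a number $\delta\in(0,1)$. These two sections are independent of each other. Section~\ref{sec:together} combines them into the main theorem.

\subsection{Dilation bound}\label{sec:dilation}

Put $K=\delta^{-1}\sqrt{C_G\ln(en/\delta)}$. We begin with a single vector.

\begin{lemma}\label{lem:one}
For each $w\in\R^n$, with probability at least $1-2\delta$, we have $\|D^{-1}w\|_2\le K\|w\|_G$.
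\end{lemma}

\begin{proof}
We may assume $\|w\|_G=\delta$. Let $g_i=G(w_i)$, so that $\sum_ig_i\le\delta$ by~\eqref{eq:small}. Since $\Pr(\xi_i<g_i)\le g_i$, with probability at least $1-\delta$ we have $\xi_i\ge g_i$ for all $i$. In that case $|w_i|\le u_i$ for all $i$, and~\eqref{eq:growth} gives
\[
\|D^{-1}w\|_2^2\le C_GX,\qquad\text{where }X=\sum_{i=1}^n\frac{g_i}{\xi_i}\,\mathbf 1\{\xi_i\ge g_i\}.
\]
For $0<g\le1$ we have $\int_g^\infty t^{-1}e^{-t}\,dt\le\ln(e/g)$. The function $g\ln(e/g)$, taken to be $0$ at $0$, is concave and increasing on $[0,1]$. Therefore
\[
\E X\le\sum_{i=1}^n g_i\ln(e/g_i)\le\delta\ln(en/\delta).
\]
By Markov's inequality, $X\le\ln(en/\delta)$ with probability at least $1-\delta$. When both events hold, $\|D^{-1}w\|_2\le K\delta$.
\end{proof}

\begin{theorem}\label{thm:dilation}
With probability at least $1-2\delta$, every $y\in V$ satisfies $\|D^{-1}y\|_2\le dK\|y\|_G$.
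\end{theorem}

\begin{proof}
Let $B=\{y\in V:\|y\|_G\le1\}$. Following Auerbach, choose $v_1,\dots,v_d\in B$ to maximize $|\det(v_1,\dots,v_d)|$, computed in any fixed basis of $V$. By Cramer's rule and maximality, each $y\in B$ equals $\sum_jc_jv_j$ with all $|c_j|\le1$. So the fixed vector $w=\sum_j|v_j|$ satisfies $|y|\le w$ for all $y\in B$, and $\|w\|_G\le d$ by the triangle inequality. On the event of Lemma~\ref{lem:one} for $w$, every $y\in B$ has $\|D^{-1}y\|_2\le\|D^{-1}w\|_2\le dK$.
\end{proof}

\subsection{Contraction bound}\label{sec:contraction}

\begin{theorem}\label{thm:contraction}
With probability at least $1-\delta$, every $y\in V$ satisfies $\|y\|_G\le(2d/\delta)\|D^{-1}y\|_2$.
\end{theorem}

\begin{proof}
For $i\in[n]$, define
\[
r_i=\sup\Big\{|y_i| \;:\; y\in V,\ \sum_{j\ne i}(y_j/u_j)^2\le1\Big\}\in[0,\infty].
\]
Note that $r_i$ is independent of $u_i$. If $y\in V$ and $\|D^{-1}y\|_2\le1$, then $|y_i|\le\min(u_i,r_i)$ for every $i$. Thus all such $y$ satisfy
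\begin{equation}\label{eq:Z}
\sum_{i=1}^nG(y_i)\le Z,\qquad\text{where }Z=\sum_{i=1}^n\min\big(\xi_i,G(r_i)\big).
\end{equation}
For any constant $a\in[0,\infty]$ we have $\E\min(\xi_i,a)=1-e^{-a}=\Pr(\xi_i<a)$. Applying this with $a=G(r_i)$, conditionally on $(u_j)_{j\ne i}$, gives
\[
\E Z=\sum_{i=1}^n\Pr(u_i<r_i)=\E\,\#\{i:u_i<r_i\}.
\]

We claim that this count never exceeds $2d$. Let $P$ be the orthogonal projection onto $D^{-1}V$. If $u_i<r_i$, then by the definition of $r_i$ some $z\in D^{-1}V$ has $z_i^2>1\ge\sum_{j\ne i}z_j^2$. For this $z$,
\[
\tfrac12\|z\|_2^2<z_i^2=\langle Pe_i,z\rangle^2\le P_{ii}\|z\|_2^2,
\]
so $P_{ii}>1/2$. The diagonal entries of $P$ are nonnegative and sum to $d$, which proves the claim.

Hence $\E Z\le2d$, and $Z\le2d/\delta$ with probability at least $1-\delta$. On this event, \eqref{eq:Z} and~\eqref{eq:large} show that $\|y\|_G\le2d/\delta$ for every $y\in V$ with $\|D^{-1}y\|_2\le1$. The theorem follows by homogeneity.
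\end{proof}

This proof does not use the growth condition~\eqref{eq:growth}. For $G(t)=|t|^p$ with $p\ge1$, the left side of~\eqref{eq:Z} is $\|y\|_p^p$, so the factor improves to $(2d/\delta)^{1/p}$.

\subsection{Putting it all together}\label{sec:together}

The following statement contains Theorem 16 of~\cite{alszz18}.

\begin{theorem}[Main theorem]\label{thm:main}
Let $G$ be subquadratic and $A\in\R^{n\times d}$. Let $S=\Pi_2\Pi_1D^{-1}$ with $t_1\ge cd^2$ and $t_2\ge cd$. With probability at least $0.9$,
\[
\forall x\in\R^d,\qquad\frac{\|Ax\|_G}{200\,d}\le\|SAx\|_2\le75\,d\sqrt{C_G\ln(136n)}\;\|Ax\|_G.
\]
For $t_1=\Theta(d^2)$ and $t_2=\Theta(d)$, the matrix $SA$ can be computed in $O(\nnz(A))+\poly(d)$ time.
\end{theorem}

\begin{proof}
Assume $A\ne0$, and let $V$ be its column space, so $1\le\dim V\le d$. Apply Theorems~\ref{thm:dilation} and~\ref{thm:contraction} with $\delta=1/50$. Conditionally on $D$, apply Fact~\ref{fact:l2} to $W=D^{-1}V$. The failure probabilities add up to at most $0.04+0.02+0.02<0.1$, and multiplying the bounds gives the stated inequalities.

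To form $\Pi_1D^{-1}A$, we draw $u_i$ and the $i$th column of $\Pi_1$ only for the nonzero rows $i$ of $A$, and spend constant time on each nonzero entry. The result is a $t_1\times d$ matrix, and multiplying it by $\Pi_2$ takes $\poly(d)$ time.
\end{proof}

\section{Application to linear regression}\label{sec:regression}

The algorithm is that of~\cite{alszz18}, and so is the observation that the dilation bound is needed only for the optimal residual.

\begin{quote}
\textbf{Algorithm 1.} Given $A\in\R^{n\times d}$ and $b\in\R^n$:
\begin{enumerate}
\item Draw $S=\Pi_2\Pi_1D^{-1}$ with $t_1=\lceil c(d+1)^2\rceil$ and $t_2=\lceil c(d+1)\rceil$.
\item Output $\hat x=(SA)^\dagger Sb$, which minimizes $\|S(Ax-b)\|_2$.
\end{enumerate}
\end{quote}

\begin{theorem}\label{thm:regression}
Let $G$ be subquadratic. With probability at least $0.9$, the output of Algorithm~1 satisfies
\[
\|A\hat x-b\|_G\le O\big(d\sqrt{C_G\log n}\big)\min_{x\in\R^d}\|Ax-b\|_G.
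\]
The running time is $O(\nnz(A)+\nnz(b))+\poly(d)$. If the zero rows of $A$ and the matching entries of $b$ are skipped, the same guarantee holds in $O(\nnz(A))+\poly(d)$ time.
\end{theorem}

\begin{proof}
Let $x^*$ be an optimal solution, and let $V$ be the column space of $[A\ b]$, which we may assume is nonzero. Take $\delta=1/50$. With probability at least $0.92$, the conclusions of Theorem~\ref{thm:contraction} for $V$, Fact~\ref{fact:l2} for $D^{-1}V$, and Lemma~\ref{lem:one} for $Ax^*-b$ all hold. Then
\begin{align*}
\|A\hat x-b\|_G&\le200(d+1)\|S(A\hat x-b)\|_2\le200(d+1)\|S(Ax^*-b)\|_2\\
&\le300(d+1)\|D^{-1}(Ax^*-b)\|_2\le300(d+1)K\|Ax^*-b\|_G.
\end{align*}
Forming $S[A\ b]$ takes $O(\nnz(A)+\nnz(b))+\poly(d)$ time, as in Theorem~\ref{thm:main}. The remaining least squares problem has size $\poly(d)$.

After the zero rows of $A$ are skipped, at most $\nnz(A)$ entries of $b$ remain, and the optimum does not increase. On the skipped rows the residual does not depend on $x$, so its norm is at most $\|Ax^*-b\|_G$. By the triangle inequality, the approximation ratio grows by at most $1$.
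\end{proof}

\section{Conclusion and Future Work}

The analysis of the exponential embedding reduces to two applications of Markov's inequality, one for each direction. The factor $d$ in the dilation cannot be removed for this embedding. Indeed, for $G(t)=|t|$ and $V=\mathrm{span}(e_1,\dots,e_d)$, we have $\max_{i\le d}\|D^{-1}e_i\|_2\ge d$ with probability $1-1/e$. We do not claim that the contraction bound is tight. For $\ell_1$, a net argument gives $O(\sqrt{d\log d\log n})$~\cite{wz13}, and it would be interesting to reach about $\sqrt d$ for all subquadratic $G$ by a comparably short argument. We have not revisited the results of~\cite{alszz18} on combined losses and on $\ell_p$ low rank approximation.

\begin{thebibliography}{99}

\bibitem{alszz18}
A.~Andoni, C.~Lin, Y.~Sheng, P.~Zhong, and R.~Zhong.
Subspace embedding and linear regression with Orlicz norm.
In \emph{ICML}, 2018. arXiv:1806.06430.

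\bibitem{annrw17}
A.~Andoni, H.~L. Nguyen, A.~Nikolov, I.~Razenshteyn, and E.~Waingarten.
Approximate near neighbors for general symmetric norms.
In \emph{STOC}, 2017. arXiv:1611.06222.

\bibitem{cw13}
K.~L. Clarkson and D.~P. Woodruff.
Low rank approximation and regression in input sparsity time.
In \emph{STOC}, 2013.

\bibitem{clmmps15}
M.~B. Cohen, Y.~T. Lee, C.~Musco, C.~Musco, R.~Peng, and A.~Sidford.
Uniform sampling for matrix approximation.
In \emph{ITCS}, 2015. arXiv:1408.5099.

\bibitem{ddhkm09}
A.~Dasgupta, P.~Drineas, B.~Harb, R.~Kumar, and M.~W. Mahoney.
Sampling algorithms and coresets for $\ell_p$ regression.
\emph{SIAM Journal on Computing}, 38(5), 2009.

\bibitem{dlt07}
N.~Duffield, C.~Lund, and M.~Thorup.
Priority sampling for estimation of arbitrary subset sums.
\emph{Journal of the ACM}, 54(6), 2007.

\bibitem{mm13}
X.~Meng and M.~W. Mahoney.
Low-distortion subspace embeddings in input-sparsity time and applications to robust linear regression.
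In \emph{STOC}, 2013. arXiv:1210.3135.

\bibitem{mmwy22}
C.~Musco, C.~Musco, D.~P. Woodruff, and T.~Yasuda.
Active linear regression for $\ell_p$ norms and beyond.
In \emph{FOCS}, 2022. arXiv:2111.04888.

\bibitem{nn13}
J.~Nelson and H.~L. Nguyen.
OSNAP: Faster numerical linear algebra algorithms via sparser subspace embeddings.
In \emph{FOCS}, 2013.

\bibitem{swyzz19}
Z.~Song, R.~Wang, L.~F. Yang, H.~Zhang, and P.~Zhong.
Efficient symmetric norm regression via linear sketching.
In \emph{NeurIPS}, 2019. arXiv:1910.01788.

\bibitem{w14}
D.~P. Woodruff.
Sketching as a tool for numerical linear algebra.
\emph{Foundations and Trends in Theoretical Computer Science}, 10(1--2), 2014. arXiv:1411.4357.

\bibitem{wz13}
D.~P. Woodruff and Q.~Zhang.
Subspace embeddings and $\ell_p$-regression using exponential random variables.
In \emph{COLT}, 2013. arXiv:1305.5580.

\end{thebibliography}

\appendix
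\section{Related Works}\label{sec:related}

Woodruff and Zhang~\cite{wz13} introduced subspace embeddings built from exponential random variables, for $\ell_p$ norms. For $1\le p<2$ their net arguments give contraction $O(\min\{(d\log d)^{1/p},(d\log d\log n)^{1/p-1/2}\})$. The remark after Theorem~\ref{thm:contraction} removes the logarithm from the first term. The distribution $1-e^{-G(t)}$ comes from the work of Andoni, Nguyen, Nikolov, Razenshteyn and Waingarten~\cite{annrw17} on near neighbor search. The use of Auerbach bases in regression goes back at least to~\cite{ddhkm09}.

Song, Wang, Yang, Zhang and Zhong~\cite{swyzz19} work with the same class of functions as Definition~\ref{def:G}, but with a different oblivious embedding. It subsamples at $O(\log n)$ rates and applies to general symmetric norms $\ell$. Its analysis groups coordinates by magnitude and requires a lower bound for each fixed vector with failure probability $e^{-\Omega(d\log n)}$. It gives regression ratio $\sqrt d\cdot\poly(\log n)\cdot\mathrm{mmc}(\ell)$, where $\mathrm{mmc}(\ell)$ is a concentration parameter of the norm. The same paper obtains a $(1+\varepsilon)$-approximation for Orlicz norms by data-dependent row sampling, and Musco, Musco, Woodruff and Yasuda~\cite{mmwy22} reduced the number of rows sampled. So Theorem~\ref{thm:regression} improves the analysis of Algorithm~1, but it is not the best ratio known for the problem. Coordinatewise bounds on the unit ball, like the vector $w$ in Theorem~\ref{thm:dilation}, are standard in these sampling algorithms.

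The quantity $r_i^2$ in Theorem~\ref{thm:contraction} is the generalized leverage score of the $i$th row of $A$ with respect to the other rows of $D^{-1}A$. Cohen et al.~\cite{clmmps15} bound the expected sum of closely related scores for a uniform row sample. Conditioning on a threshold set by all the other coordinates is also familiar from priority sampling~\cite{dlt07}. We are not aware of an earlier use of either idea to bound the contraction of the exponential embedding.

\end{document}
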